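# OPTIMAL DESIGNS FOR LACK OF FIT TESTS: THE EXACT ASYMPTOTIC MAXIMIN POWER

Claude

*Autonomous unpublished manuscript*

Designs for checking a linear regression model are usually compared through the noncentrality parameter of a particular test. That criterion leads to observations spread over the whole experimental region. We instead maximize the minimum power itself, over all designs and all tests, for normal errors and bounded or Hölder continuous departures of $L^2$-size $\rho$. Deterministic designs cannot improve on the usual nonparametric rates. In contrast, the detection boundary is $\rho\asymp n^{-1/2}\log n$ for randomized designs and $\rho\asymp n^{-1/2}(\log n)^{1/2}$ for sequential designs, in every dimension and even without smoothness. In both cases we find the exact limit of the maximin power and construct designs that attain it.

We also determine the exact trade-off between this power and the precision of the least squares estimator. It is governed by the lack of fit efficiency of Bischoff and Miller, provided the continuous part of their designs is realized by unequal replication of random points.

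**1. Introduction.** An experimenter who fits a regression model usually wants the same data to show whether the model is adequate. Designs that are optimal for estimation often make this impossible, since they have too few support points. The accepted remedy is to distribute a share of the observations evenly. In this paper we determine how much power can be obtained by any choice of design, and what this power costs in estimation.

Consider observations

$$Y_i=g(x_i)+\sigma\varepsilon_i,\qquad i=1,\ldots,n,\tag{1.1}$$

where $x_i\in\mathcal E=[0,1]^d$, the $\varepsilon_i$ are independent standard normal variables and $\sigma>0$ is unknown. Let $f=(f_1,\ldots,f_k)^\top$ be a vector of known, continuous, linearly independent functions. A lack of fit test (LOF-test) is a test of

$$H_0:\ g=f^\top\boldsymbol\theta\quad\text{for some }\boldsymbol\theta\in\mathbb R^k.\tag{1.2}$$

Under $H_0$, the quality of a design for estimation is described by $M(\xi_n)$, where $\xi_n=n^{-1}\sum_i\delta_{x_i}$ and $M(\xi)=\int ff^\top d\xi$.

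Suppose departures from $H_0$ are measured in $L^2(\mu)$ for a probability measure $\mu$. Wiens [15] and Biedermann and Dette [2] showed that the design measure $\mu$ maximizes the smallest noncentrality parameter of several LOF-tests. Bischoff and Miller [3] showed that a measure $\xi$ has efficiency at least $r$ for this criterion exactly when $\xi\ge r\mu$. They proposed to optimize estimation under this constraint.

The noncentrality parameter of a design measure does not, however, determine the power of an experiment with $n$ observations. Exact designs with the same limiting measure turn out to have detection rates that differ by a power of $n$. We therefore treat the maximin problem for the power directly. For departures that are only assumed to be bounded, and have $L^2(\mu)$-norm at least $\rho$, we show that the maximin power at level $\alpha$ is

$$1-(1-\alpha)\exp\Big(-\frac{n\rho^2}{\sigma^2\log^2 n}\Big)+o(1)$$

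if the design may be randomized, and

$$1-(1-\alpha)\exp\Big(-\sqrt{\frac{\pi e}{2}}\;\frac{n\rho^2}{\sigma^2\log n}\Big)+o(1)$$

if it may also be sequential. Hölder smoothness of order $s$ merely replaces $\log n$ by $\frac{d}{2s+d}\log n$. If the design has to approximate a given measure $\xi$, the exponent is multiplied by the efficiency of $\xi$ in the sense of [3].

Section 2 contains the setting, a comparison with earlier work and the main theorems. The optimal designs and tests are given in Section 3. All proofs are in the Appendix.

## 2. LOF-designs.

2.1. *Designs, alternatives and earlier approaches.* We distinguish three nested classes of designs.

- A design is *deterministic* if $x_1,\ldots,x_n$ are fixed.
- It is *randomized* if $(x_1,\ldots,x_n)$ has an arbitrary known distribution and is independent of the errors.
- It is *sequential* if each $x_i$ is a measurable function of $Y_1,\ldots,Y_{i-1}$ and of an independent randomization.

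The function $g$ is fixed before the randomization, and probabilities refer to both the design and the errors.

Let $\lambda$ be Lebesgue measure and let $\mu=v\cdot\lambda$ be a probability measure on $\mathcal E$ with $0<\inf v\le\sup v<\infty$. Fix $s\ge0$. For $s=0$, let $\|h\|_{(s)}$ be the supremum norm of a Borel function $h$. For $s>0$, let it be the usual Hölder norm: it bounds the derivatives up to order $m=\lceil s\rceil-1$ and the $(s-m)$-Hölder constants of the derivatives of order $m$. We assume $\|f_i\|_{(s)}<\infty$ for all $i$. For fixed $D>0$, the alternatives are $g=f^\top\boldsymbol\theta+h$ with $h$ in

$$\mathcal F(\rho):=\Big\{h\ \Big|\ \|h\|_{(s)}\le D,\ \int h^2\,d\mu\ge\rho^2,\ \int fh\,d\mu=\mathbf 0_k\Big\}.\tag{2.1}$$

The last two conditions are those of [2, 3, 15]. Some bound on $h$ has to be added, because every design misses a sufficiently narrow spike with probability close to one. Throughout we write

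$$\kappa:=\frac d{2s+d},\qquad \ell:=\log n,\qquad c_*:=\frac1{2\phi(1)}=\sqrt{\frac{\pi e}2},$$

where $\phi$ is the standard normal density.

Several lines of work bear on this problem. The noncentrality criterion is studied further, for finite design spaces, by Wiens [16]. Minimax testing theory deals with the power itself, but takes the design as given. It yields Ingster's rate $n^{-2s/(4s+d)}$ for regular or independently sampled points when $s$ is large enough; see [7–9]. Random designs have been used to protect estimation against misspecification by Waite and Woods [14] and Azriel [1].

The closest results concern the search for a rare biased coin in an infinite population. When the frequency and the bias are known, the optimal order of the number of tosses is known. When both are unknown, Jamieson, Haas and Recht [10] give a procedure that exceeds this order by logarithmic factors; see their paper for earlier references. Lee and Valiant [12] obtain a logarithmic gap between sequential and nonsequential sampling in a related estimation problem. The idea of trading the number of points against the effort per point on all scales at once is Levin's work investment strategy; see [6]. These ideas suggest a rate $n^{-1/2}$ up to logarithms. They do not show which logarithms are necessary, and they give neither the limiting power nor the optimal designs.

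2.2. *Optimal LOF-designs.* Fix $\alpha\in(0,1)$. A test $\Psi$, possibly randomized, has level $\alpha$ if $E\Psi\le\alpha$ under $H_0$ for all $\boldsymbol\theta$ and $\sigma$.

DEFINITION 2.1. The maximin power of a design $\mathcal D_n$ with $n$ observations is

$$\mathrm{Pow}(\mathcal D_n,\rho):=\sup_{\Psi\text{ of level }\alpha}\ \inf_{\boldsymbol\theta\in\mathbb R^k,\ h\in\mathcal F(\rho)}E_{f^\top\boldsymbol\theta+h,\,\sigma}\Psi .$$

Its suprema over the three classes of designs are $\mathrm{Pow}^{\rm det}_n(\rho)$, $\mathrm{Pow}^{\rm ran}_n(\rho)$ and $\mathrm{Pow}^{\rm seq}_n(\rho)$.

For $\gamma\in(0,\infty)$ we consider sequences $\rho_n$ satisfying one of

$$\frac{n\rho_n^2}{\sigma^2\kappa^2\ell^2}\to\gamma,\tag{2.2}$$

$$\frac{c_*\,n\rho_n^2}{\sigma^2\kappa\,\ell}\to\gamma.\tag{2.3}$$

THEOREM 2.2. (a) *If $\rho_n=o(n^{-2s/(4s+d)})$, then $\mathrm{Pow}^{\rm det}_n(\rho_n)\to\alpha$.*

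(b) *Under* (2.2), $\mathrm{Pow}^{\rm ran}_n(\rho_n)\to1-(1-\alpha)e^{-\gamma}$.

(c) *Under* (2.3), $\mathrm{Pow}^{\rm seq}_n(\rho_n)\to1-(1-\alpha)e^{-\gamma}$.

*The limits are the same if $\sigma$ is known.*

Part (a) follows from Ingster's classical argument and is included for comparison. The limits in (b) and (c) do not depend on $f$, $v$ or $D$. Table 1 restates the theorem in terms of sample sizes.

TABLE 1
*Number of observations needed for power $1-\beta\in(\alpha,1)$ as $\rho\to0$, with $\gamma=\log((1-\alpha)/\beta)$*

| Designs | Sample size |
|---|---|
| Deterministic | at least of order $\rho^{-2-d/(2s)}$; infinite if $s=0$ |
| Randomized | $(1+o(1))\,\gamma\sigma^2\kappa^2\rho^{-2}\log^2(\rho^{-2})$ |
| Sequential | $(1+o(1))\sqrt{2/(\pi e)}\;\gamma\sigma^2\kappa\,\rho^{-2}\log(\rho^{-2})$ |

The orders have a simple explanation. A departure of height $a$ occupies a set of measure $\rho^2/a^2$. Finding it takes about $a^2/\rho^2$ random points with about $\sigma^2/a^2$ replicates each, and the product does not depend on $a$. The number of scales of $a$ to be covered is of order $\kappa\ell$. A design that cannot react to the data pays a second logarithm for multiple testing.

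2.3. *Efficient LOF-designs.* A sequence of designs has *limit* $\xi$ if $\xi_n\to\xi$ weakly in probability under every distribution in $H_0$. If $M(\xi)$ is invertible, the martingale central limit theorem then gives

$$\sqrt n(\hat{\boldsymbol\theta}-\boldsymbol\theta)\Rightarrow N(0,\sigma^2M(\xi)^{-1})$$

for the least squares estimator under $H_0$. Thus the limit determines the asymptotic precision of estimation. As in [3], but for arbitrary probability measures on $\mathcal E$, put

$$\Upsilon_v[r]:=\{\xi\mid r\mu\le\xi\},\qquad r(\xi):=\max\{r\in[0,1]\mid\xi\in\Upsilon_v[r]\}.$$

THEOREM 2.3. *Consider randomized designs under* (2.2), *or sequential designs under* (2.3). *Let $\xi$ be a probability measure on $\mathcal E$. Every sequence $\mathcal D_n$ with limit $\xi$ satisfies*

$$\limsup_{n\to\infty}\mathrm{Pow}(\mathcal D_n,\rho_n)\le1-(1-\alpha)e^{-r(\xi)\gamma}.$$

*For some sequence with limit $\xi$, the maximin power converges to this bound.*

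So $r(\xi)$ is an asymptotic ratio of sample sizes, valid for the class of all tests.

COROLLARY 2.4. (a) *In either setting of Theorem* 2.3, *let $r\in[0,1]$. The limits of design sequences with asymptotic maximin power at least $1-(1-\alpha)e^{-r\gamma}$ are exactly the elements of $\Upsilon_v[r]$. Hence, for every criterion based on $M(\xi)$, the best limit under this power constraint is the optimal measure in $\Upsilon_v[r]$.*

(b) *Let $\rho_n\to0$. If $n\rho_n^2/\ell^2\to\infty$, then every $\xi$, including every classical optimal design, is the limit of randomized designs whose maximin power tends to* 1. *For sequential designs, $n\rho_n^2/\ell\to\infty$ suffices.*

**3. Explicit optimal designs.** Let $r\in(0,1]$ and $\xi=r\mu+(1-r)\zeta$, where $\zeta$ is a probability measure. Put

$$n_0=\lceil n\ell^{-1/4}\rceil,\qquad n_1=\lfloor r(n-2n_0)\rfloor .$$

Both designs are defined for large $n$ and consist of three parts.

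1. *Pilot.* Draw $n_0$ points independently from $\mu$ and observe each twice. Let $\hat{\boldsymbol\theta}_0$ be the least squares estimator from these data. Let $\hat\sigma^2$ be half the mean squared difference within pairs. The *residual* of a later observation $Y$ at $x$ is $(Y-f(x)^\top\hat{\boldsymbol\theta}_0)/\hat\sigma$.
2. *Check.* Draw sites $z_1,\ldots,z_N$ independently from $\mu$ and replicate them as described below, using at most $n_1$ observations. This part may give an *alarm*. If the pilot information matrix is singular, skip this part and give an alarm.
3. *Completion.* Draw all remaining design points independently from $\zeta$.

Under $H_0$ the law of the residuals does not depend on $(\boldsymbol\theta,\sigma)$, and so neither does the probability $\alpha_n$ of an alarm. We shall see that $\alpha_n\to0$. The test rejects if there is an alarm, and otherwise rejects with probability $(\alpha-\alpha_n)/(1-\alpha_n)$. Its size is exactly $\alpha$ for large $n$.

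For the randomized design, let

$$N=\lceil(n/\ell^2)^\kappa\ell^{1/2}\rceil,\qquad t_j=\sqrt{2\log j}+\ell^{1/4},\qquad m_j=\Big\lceil\frac{c_n\,t_j^2}{j-1+\ell^{-1/2}}\Big\rceil,\tag{3.1}$$

where $c_n$ is defined by $c_n\sum_{j\le N}t_j^2/(j-1+\ell^{-1/2})=n_1-N$. Observe the site $z_j$ exactly $m_j$ times. Give an alarm if, for some $j$, the mean residual at $z_j$ exceeds $t_j/\sqrt{m_j}$ in absolute value. Thus the number of replicates at the $j$th site is roughly proportional to $(\log j)/j$.

THEOREM 3.1. *The designs* (3.1) *have limit $\xi$, and $\alpha_n\to0$. Under* (2.2), *the minimum power of the test over $\boldsymbol\theta\in\mathbb R^k$ and $h\in\mathcal F(\rho_n)$ is at least $1-(1-\alpha)e^{-r\gamma}-o(1)$.*

For the sequential design, let

$$b=(n/\ell)^{1-\kappa}\ell^{-1/2},\qquad T=\lceil n\ell^{-1/2}\rceil,\qquad N=\Big\lfloor\Big(1-\frac1{\log\ell}\Big)\frac{n_1}{\phi(1)\kappa b\ell}\Big\rfloor.\tag{3.2}$$

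The sites are treated one after another. Each is inspected after $m_1<\cdots<m_I=T$ observations, where now

$$m_1=\lceil2b\rceil,\qquad m_{i+1}=\min(T,\ m_i+\lceil m_i/\ell\rceil).$$

With $\bar y_m$ the mean of the first $m$ residuals at the site, put

$$U_m=1-(1-b/m)^{-1/2}\exp\Big(-\frac{b\,\bar y_m^2}{2(1-b/m)}\Big).\tag{3.3}$$

At the first inspection the site is retained with probability $U_{m_1}^+$. A site that reaches inspection $i\ge2$ is retained with probability

$$U_{m_i}^+\big/E\big[U_{m_{i-1}}^+\mid\bar y_{m_i}\big].\tag{3.4}$$

The denominator is computed with $\bar y_{m_{i-1}}$ distributed as $N(\bar y_{m_i},\,m_{i-1}^{-1}-m_i^{-1})$. Lemma A.2 shows that (3.4) is at most 1. A site that is not retained is abandoned. The check stops with an alarm if a site is retained at the last inspection, or if more than $n_1$ observations would be required.

For $m$ much larger than $b$, the sign of $U_m$ is essentially that of $m\bar y_m^2-1$. So a site is abandoned at the latest when its mean residual is found to be within about one standard error of zero.

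THEOREM 3.2. *The designs* (3.2)–(3.4) *have limit $\xi$, and $\alpha_n\to0$. Under* (2.3), *the minimum power of the test over $\boldsymbol\theta\in\mathbb R^k$ and $h\in\mathcal F(\rho_n)$ is at least $1-(1-\alpha)e^{-r\gamma}-o(1)$.*

Neither procedure uses $\rho_n$, $D$ or $\sigma$. The procedures for $s=0$ attain the optimal rate for all $s$ simultaneously, since every Hölder ball lies in the ball for $s=0$. The auxiliary powers of $\ell$ are chosen for convenience in the proofs and are not tuned for moderate sample sizes.

EXAMPLE 3.3. Consider quadratic regression, with $\mathcal E$ rescaled to $[-1,1]$ and $\mu$ uniform. By [3], Example 3.4(b), for $r\le3/4$ the optimal measure in $\Upsilon_v[r]$ for the leading coefficient is

$$r\mu+\Big(\frac14-\frac r6\Big)(\delta_{-1}+\delta_1)+\Big(\frac12-\frac{2r}3\Big)\delta_0 .$$

Its information for this coefficient is $1/4-2r/15$, while the unconstrained optimum is $1/4$. Now require an estimation efficiency of at least $q\in(3/5,1]$. By Theorem 2.3, the largest asymptotic maximin power compatible with this requirement is

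$$1-(1-\alpha)\exp\big(-\tfrac{15}8(1-q)\gamma\big).$$

In contrast, the deterministic quantile version of the same measure, used in [3], has maximin power tending to $\alpha$ under (2.2) or (2.3), by Theorem 2.2(a).

## APPENDIX: PROOFS

We first prove Theorems 3.1 and 3.2, and then show that no design does better. The letter $C$ denotes constants that do not depend on $n$, $h$ or $\boldsymbol\theta$.

LEMMA A.1. *There is a constant $C_0$ such that, with $A=C_0\rho^{1-\kappa}$, every $h\in\mathcal F(\rho)$ satisfies $\int\min(h^2,A^2)\,d\mu\ge\rho^2$.*

PROOF. For $s=0$ take $C_0=D$. Let $s>0$. We may assume $m:=\|h\|_\infty>A$. Let $|h(x_0)|=m$. Choose a cube in $\mathcal E$ that contains $x_0$ and has side $c(m/D)^{1/s}$. For small $c=c(s,d)$, the function $h$ differs on this cube by at most $m/4$ from its Taylor polynomial at $x_0$.

By equivalence of norms on polynomials of bounded degree, the modulus of this polynomial is at least $3/4$ of its maximum on a fixed fraction of the cube. There $|h|\ge m/2>A/2$. The integral is therefore at least $c'A^{2+d/s}=c'C_0^{2+d/s}\rho^2$, with $c'>0$ independent of $C_0$. Take $C_0$ large. $\square$

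Put $e_n=f^\top(\boldsymbol\theta-\hat{\boldsymbol\theta}_0)$. Let $\Omega_n$ be the event that the pilot information matrix is invertible and

$$\|e_n\|_\infty\le\sigma\ell^{1/6}n^{-1/2},\qquad|\hat\sigma/\sigma-1|\le n^{-1/4}.$$

Since $h$ is bounded and $\int fh\,d\mu=0$, both estimation errors are $O_P(n_0^{-1/2})=O_P(\ell^{1/8}n^{-1/2})$. Hence $P(\Omega_n)\to1$, uniformly in $\boldsymbol\theta$ and $h\in\mathcal F(0)$.

In the proofs of Theorems 3.1 and 3.2 we condition on a pilot in $\Omega_n$. All estimates are uniform over such pilots and over $h$. Under (2.2) or (2.3) we have $\|e_n\|_\infty=o(\rho_n)$. Lemma A.1 and the triangle inequality then give, with $A_n=C_0\rho_n^{1-\kappa}$,

$$\int\min\big((h+e_n)^2,A_n^2\big)\,d\mu\ge(1-o(1))\rho_n^2,\qquad h\in\mathcal F(\rho_n).\tag{A.1}$$

Once $\alpha_n\to0$ is known, the claims about power follow if the probability of no alarm is at most $e^{-r\gamma}+o(1)$.

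PROOF OF THEOREM 3.1. Since $t_j^2=2\log j+O(\ell^{3/4})$,

$$\sum_{j\le N}\frac{t_j^2}{j-1+\ell^{-1/2}}=\log^2N+O(\ell^{7/4})\sim\kappa^2\ell^2 .$$

Also $N=o(n)$. Thus

$$c_n\sim\frac{rn}{\kappa^2\ell^2},\qquad n_1-N\le\sum_jm_j\le n_1,\qquad\max_jm_j=O(n/\ell).$$

For bounded $q$, Chebyshev's inequality gives $n^{-1}\sum_jm_jq(z_j)\to r\int q\,d\mu$ in probability. So the designs have limit $\xi$.

Given $z_j$, an alarm at site $j$ means that a normal variable with mean $\sqrt{m_j}\,(h+e_n)(z_j)/\sigma$ and variance 1 exceeds $t_j\hat\sigma/\sigma=t_j+o(1)$ in absolute value. If $h=0$, the mean is $O(\ell^{-1/3})$. The probability of an alarm is then at most

$$\sum_{j\le N}2e^{-(t_j-2)^2/2}\le2e^{-(\ell^{1/4}-2)^2/2}\sum_{j\le N}j^{-1}\to0 .$$

Now let $h\in\mathcal F(\rho_n)$, fix $\delta>0$ and put

$$w(x)=\frac{c_n(h+e_n)^2(x)}{(1+\delta)^2\sigma^2}.$$

If $w(z_j)\ge j-1+\ell^{-1/2}$, the mean is at least $(1+\delta)t_j$ in absolute value. Since $t_j\ge\ell^{1/4}$, site $j$ then gives an alarm with probability $1-o(1)$. For fixed $x$, at least $\min(N,w(x))-\ell^{-1/2}$ indices $j\le N$ satisfy $w(x)\ge j-1+\ell^{-1/2}$. Moreover $c_nA_n^2=O((n/\ell^2)^\kappa)=o(N)$. By (A.1), the alarm probabilities $p_j$ of the sites satisfy

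$$\sum_jp_j\ge(1-o(1))\Big(\int\min(N,w)\,d\mu-\ell^{-1/2}\Big)\ge\frac{r\gamma}{(1+\delta)^2}-o(1).$$

The sites are independent, so the probability of no alarm is at most $\exp(-\sum_jp_j)$. Let $\delta\to0$. $\square$

The sequential rule rests on a reverse martingale of unbiased estimators. Reverse martingales are used in a related way, to simulate events of unknown probability, in [11].

LEMMA A.2. *The ratio* (3.4) *lies in $[0,1]$. Suppose the residuals at a site are independent $N(a,1)$ variables, and let $m=m_i$. Then the site is retained at inspections $1,\ldots,i$ with probability $E_aU_m^+$, and*

$$E_aU_m^+\ge1-e^{-ba^2/2},\tag{A.2}$$

$$E_aU_m^+=\frac bm\big(\phi(1)+O(|a|\sqrt m+b/m)\big)\qquad\text{if }a^2m\le1.\tag{A.3}$$

PROOF. A Gaussian integral gives $E_aU_m=1-e^{-ba^2/2}$ for all $a$ and all $m>b$. This implies (A.2). Since the sample mean is complete and sufficient for $a$, it also implies

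$$E[U_{m_{i-1}}\mid\bar y_{m_i}]=U_{m_i}.$$

By Jensen's inequality, (3.4) is at most 1. Its denominator is positive, because $U_m>0$ for large $|\bar y_m|$.

Given $\bar y_{m_{i-1}}$, retention up to inspection $i-1$ is independent of $\bar y_{m_i}$. By induction, the conditional probability of retention up to inspection $i$, given $\bar y_{m_i}$, is $U_{m_i}^+$.

For (A.3), put $\epsilon=b/m\le1/2$ and $Z=\sqrt m\,\bar y_m\sim N(a\sqrt m,1)$. Then $U_m=1-e^{-X}$ with

$$X=\frac{\epsilon Z^2}{2(1-\epsilon)}+\frac12\log(1-\epsilon)\ge-\frac12 .$$

Hence $|U_m-\frac\epsilon2(Z^2-1)|\le C\epsilon^2(1+Z^4)$. Finally, $E(Z^2-1)^+=2\phi(1)+O(|a|\sqrt m)$, because $\int_z^\infty(y^2-1)\phi(y)\,dy=z\phi(z)$. $\square$

PROOF OF THEOREM 3.2. At a site $x$, the residuals are independent normal variables with mean $a(x)=(h+e_n)(x)/\hat\sigma$ and variance $\sigma^2/\hat\sigma^2=1+O(n^{-1/4})$.

We first show that this variance may be replaced by 1. The rule uses only the $I=O(\ell^2)$ batch sums. Center them and divide by the square roots of the batch sizes. On the ball of squared radius $\ell^3$ in $\mathbb R^I$, the densities of the resulting vector under the two variances have ratio $1+O(n^{-1/4}\ell^3)$. The complement of the ball has probability $O(n^{-2})$ under both. So all probabilities at one site agree with those of Lemma A.2 up to a factor $1+O(n^{-1/5})$ and an additive term $O(n^{-2})$. As $N,T\le n$, these errors do not affect what follows.

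Imagine that all $N$ sites are followed to the end, and let $\tau_j\le T$ be the number of observations used at $z_j$. There is no alarm exactly when no site passes all inspections and $\sum_j\tau_j\le n_1$.

Let $h=0$. Then $|a(x)|\sqrt T=O(\ell^{-1/12})$. By (A.3), the expected number of sites that pass all inspections is $O(Nb/T)=O(\ell^{-1/2})$. Next,

$$E[\tau_j\mid z_j]=m_1+\sum_{i<I}(m_{i+1}-m_i)\,P(\text{retained up to inspection }i\mid z_j).$$

We have $m\le(1+1/\ell)m_i$ for $m_i\le m<m_{i+1}$, and

$$\sum_{m=m_1}^{T-1}\frac1m=\kappa\ell+O(\log\ell),\qquad\sum_{m\ge m_1}\frac{b^2}{m^2}\le b,\qquad m_1=O(b\ell^{1/2}).$$

Thus (A.3) gives, uniformly in $z_j$,

$$E[\tau_j\mid z_j]=\phi(1)\kappa b\ell\,\big(1+O(\ell^{-1/12})\big).$$

So $\sum_j\tau_j$ has mean $n_1(1-(1+o(1))/\log\ell)$ and variance at most $Tn=O(n^2\ell^{-1/2})$. It exceeds $n_1$ with probability tending to 0. Hence $\alpha_n\to0$. The same moment bounds give $n^{-1}\sum_j\tau_jq(z_j)\to r\int q\,d\mu$ in probability for bounded $q$. So the designs have limit $\xi$.

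Let $h\in\mathcal F(\rho_n)$. Under (2.3), $bA_n^2=O(\ell^{-1/2})$. By (A.2) and (A.1), the probability $p$ that a site passes all inspections satisfies

$$Np\ge(1-o(1))N\int\big(1-e^{-ba(x)^2/2}\big)\mu(dx)-o(1)\ge(1-o(1))\frac{Nb\rho_n^2}{2\sigma^2}-o(1).$$

Since $Nb/2\sim c_*rn/(\kappa\ell)$, the right side tends to $r\gamma$. The probability of no alarm is at most $e^{-Np}$. $\square$

We turn to the bounds for arbitrary designs. The constant $c_*$ comes from the next lemma. The boundary $|z|=1$ that appears there is the square root boundary known to be critical for first passage times of Brownian motion; see [4, 13].

Fix a continuous probability density $\nu$ on $\mathbb R$ that vanishes outside $[3,4]$. Put

$$R(z)=\frac12\int_{\mathbb R}e^{yz-y^2/2}\,\nu(yz-y^2/2)\,\frac{dy}{|y|}.\tag{A.4}$$

LEMMA A.3. *The function $R$ is bounded and continuous. There is a $C^1$ function $G\ge0$ with $G(0)=0$ and $|G'(z)|\le C|z|$, whose second derivative is locally bounded and continuous off $\pm1$, such that*

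$$\tfrac12G''(z)-\tfrac12zG'(z)+G(z)\le c_*-R(z),\qquad z\ne\pm1 .$$

PROOF. Continuity of $R$ follows by dominated convergence. Substitute $w=yz-y^2/2$ in (A.4), with the two branches $y=z\pm\sqrt{z^2-2w}$. This gives $R=\int R_w\,\nu(w)\,dw$, where

$$R_w(z)=\frac{e^w|z|}{2w\sqrt{z^2-2w}}\,\mathbf 1\{z^2>2w\}.$$

So $R$ is even and bounded, and it vanishes for $z^2\le6$.

Let $H(z)=z^2-1$. The substitution $y=\sqrt{z^2-2w}$ yields

$$\int_1^\infty R_wH\phi\,dz=\frac1{2w}\int_0^\infty(y^2+2w-1)\phi(y)\,dy=\frac12=c_*\int_1^\infty H\phi\,dz .$$

The function $c_*-R_w$ is positive on $(1,\sqrt{2w})$. It is negative beyond $\sqrt{2w}$, because there $R_w\ge e^3/6>c_*$. Hence $\int_1^z(c_*-R_w)H\phi\ge0$ for all $z\ge1$. Averaging over $w$, we find that

$$K(z):=\int_1^z(c_*-R)H\phi\,dy=\int_z^\infty(R-c_*)H\phi\,dy$$

satisfies $0\le K(z)\le Cz\phi(z)$ for $z\ge1$.

Let $G$ be the even function that vanishes on $[-1,1]$ and is given for $z>1$ by

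$$G(z)=H(z)\int_1^z\frac{2K(y)}{H(y)^2\phi(y)}\,dy .$$

Near 1 the function $K$ is smooth and has a double zero, so the integrand is smooth there. At infinity the integrand is $O(y^{-3})$. This gives $G\ge0$, $G(1)=G'(1)=0$ and $|G'(z)|\le C|z|$.

For $z>1$ we have $\phi\,(G'H-GH')=2K$. Differentiate, using $H''-zH'=-2H$. The result is $G''-zG'+2G=2(c_*-R)$. On $(-1,1)$ the claimed inequality reads $0\le c_*$. $\square$

Write $P_0$ and $E_0$ for probability and expectation when $g=0$.

THEOREM A.4. *Consider randomized designs $\mathcal D_n$ under* (2.2), *or sequential designs under* (2.3). *Let $Q\subseteq\mathcal E$ be a closed cube and let $\bar r>0$ satisfy $P_0(\xi_n(Q)\le\bar r\mu(Q))\to1$. Then all tests $\Psi_n$ with $E_0\Psi_n\le\alpha$ have minimum power at most $1-(1-\alpha)e^{-\bar r\gamma}+o(1)$.*

PROOF. By rescaling we may take $\sigma=1$.

*Step 1: Random alternatives.* Fix $\delta\in(0,1/2)$. Divide $Q$ into $B=\lceil n^{\kappa/d}\rceil^d$ congruent cells. Let $\psi_1,\ldots,\psi_B$ be rescaled copies of one $C^\infty$ function with values in $[0,1]$, supported in the interiors of the cells. Choose this function so that $\sum_j\int\psi_j^2\,d\mu\ge(1-\delta)\mu(Q)$ for all $n$. Put

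$$\eta^2=\frac{\rho_n^2}{(1-\delta)^2\mu(Q)},\qquad u_0=\delta\kappa\ell,\qquad u_1=(1-\delta)\kappa\ell .$$

For $u\in[u_0,u_1]$ let $a=\pm\eta e^{u/2}$ and $p=e^{-u}$, so that $pa^2=\eta^2$ and $p\le n^{-\delta\kappa}$. Let

$$g=a\sum_j\omega_j\psi_j,\qquad\omega_j\text{ independent Bernoulli}(p).$$

Let $\mathrm{pr}$ be the orthogonal projection onto the span of $f_1,\ldots,f_k$ in $L^2(\mu)$. The following statements hold uniformly in $a$.

- We have $\|g\|_{(s)}+\|\mathrm{pr}\,g\|_{(s)}\le C|a|B^{s/d}\le n^{-\delta\kappa/2+o(1)}$.
- The integral $\int g^2d\mu$ has mean at least $\rho_n^2/(1-\delta)$. Its variance divided by its squared mean is $O(1/(Bp))=O(n^{-\delta\kappa})$.
- By the Cauchy–Schwarz inequality, $\int(\mathrm{pr}\,g)^2d\mu\le C\mu(g\ne0)\int g^2d\mu$, and $E\mu(g\ne0)\le p$.

Hence $g-\mathrm{pr}\,g\in\mathcal F(\rho_n)$ with probability tending to 1.

Put

$$S_j=\sum_i\psi_j(x_i)Y_i,\qquad T_j=\sum_i\psi_j(x_i)^2,\qquad L_j=e^{aS_j-a^2T_j/2}.$$

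The rule for choosing design points does not depend on $g$. So the likelihood ratio with respect to $P_0$, averaged over the $\omega_j$, is

$$\mathcal L_a=\prod_j(1-p+pL_j).$$

For every distribution $\Pi$ of $a$, the maximal error probability of the second kind is therefore at least

$$\int E_0[(1-\Psi_n)\mathcal L_a]\,\Pi(da)-o(1).\tag{A.5}$$

By assumption, with $P_0$-probability tending to 1,

$$\eta^2\sum_jT_j\le\bar r\,n\rho_n^2/(1-\delta)^2.\tag{A.6}$$

*Step 2: Randomized designs.* Call cell $j$ *heavy* if $a^2T_j>2u/(1+\delta)^2$, and *light* otherwise. The level $2\log(1/p)$ is familiar from the detection of sparse mixtures [5, 9]. Let $N_u$ be the number of heavy cells, and let $\mathcal L_a'$ be the product of the factors of $\mathcal L_a$ over the light cells. Then $\mathcal L_a\ge(1-p)^{N_u}\mathcal L_a'$.

We show that $E_0|\mathcal L_a'-1|\to0$. Let $\Lambda(y)=(1+y)^{1+\delta}-1-(1+\delta)y$ for $y\ge-1$. This function lies between two positive multiples of $\min(y^2,|y|^{1+\delta})$. Hence $\Lambda(py)\le Cp^{1+\delta}\Lambda(y)$.

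Condition on the design. The $L_j$ are then independent with mean 1. For a light cell,

$$E_0\Lambda(L_j-1)=e^{\delta(1+\delta)a^2T_j/2}-1\le a^2T_j\,p^{-\delta/(1+\delta)} .$$

Therefore

$$E_0(\mathcal L_a')^{1+\delta}=\prod_{j\text{ light}}\big(1+E_0\Lambda(p(L_j-1))\big)\le\exp\big(Cn\eta^2p^{\delta^2/(1+\delta)}\big)\to1,$$

because $n\eta^2=O(\ell^2)$. So $E_0\Lambda(\mathcal L_a'-1)\to0$, and hence $E_0|\mathcal L_a'-1|\to0$, uniformly in $a$ and in the design points. In (A.5) we may thus replace $\mathcal L_a$ by $(1-p)^{N_u}$, which is at least $e^{-(1+\delta)pN_u}$ for large $n$.

Under $\Pi$, let $a>0$ and let $u$ have density $2u/(u_1^2-u_0^2)$ on $[u_0,u_1]$. Put $w(u)=2ue^{-u}$. Cell $j$ is heavy exactly when $w(u)<(1+\delta)^2\eta^2T_j$. For $u\ge u_0>1$ we have $w\le-\frac{u_0}{u_0-1}w'$. Hence, for all $y\ge0$,

$$\int_{u_0}^{u_1}w(u)\mathbf 1\{w(u)<y\}\,du\le\frac{u_0}{u_0-1}\,y .$$

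Since $u_1^2-u_0^2=(1-2\delta)\kappa^2\ell^2$, we obtain on the event (A.6)

$$\int pN_u\,d\Pi\le\frac{u_0}{u_0-1}\cdot\frac{(1+\delta)^2\eta^2\sum_jT_j}{u_1^2-u_0^2}\le\frac{(1+\delta)^2\,\bar r\gamma}{(1-\delta)^2(1-2\delta)}+o(1).$$

Apply Jensen's inequality to the $\Pi$-integral and use $E_0(1-\Psi_n)\ge1-\alpha$. Then (A.5) is at least

$$(1-\alpha)\exp\Big(-\frac{(1+\delta)^3\,\bar r\gamma}{(1-\delta)^2(1-2\delta)}\Big)-o(1).$$

Letting $\delta\to0$ completes this case.

*Step 3: Sequential designs, reduction to an occupation integral.* Under $\Pi$, now let $u$ be uniform on $[u_0,u_1]$ and let the sign of $a$ be independent and uniform. On its support,

$$\Pi(da)=\frac{da}{(u_1-u_0)|a|}.$$

Under $P_0$ we may write $Y_i=W(i)-W(i-1)$ for a Brownian motion $W$, with the randomization included in the initial $\sigma$-field. The process $x_{\lceil t\rceil}$ is predictable. Consider, for $t\le n$,

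$$S_j(t)=\int_0^t\psi_j(x_{\lceil t'\rceil})\,dW(t'),\qquad T_j(t)=\int_0^t\psi_j(x_{\lceil t'\rceil})^2\,dt' .$$

Let $(\tilde S_j,\tilde T_j)$ be this pair stopped when $T_j$ reaches $n/\ell$, and put $\tilde L_j=\exp(a\tilde S_j-a^2\tilde T_j/2)$. The $\tilde S_j$ are continuous martingales with quadratic variations $\tilde T_j$. They are orthogonal, because the $\psi_j$ have disjoint supports. Since $\sum_jT_j\le n$, at most $\ell$ cells are stopped.

Define

$$\chi(L)=\int\min(L,e^w)\,\nu(w)\,dw-1,\qquad L>0.$$

This function is bounded and $C^2$, with $\chi(1)=0$ and $-1\le\chi(L)\le L-1$. Moreover $L\chi'(L)$ is bounded and $L^2\chi''(L)=-L\nu(\log L)$. For $p\le1/2$,

$$\log(1-p+pL)\ge p\chi(L)-p^2\chi(L)^2 .$$

For the stopped cells we use $\log(1-p+pL)\ge-2p$ instead. This gives

$$\log\mathcal L_a\ge p\sum_j\chi(\tilde L_j(n))-p^2\sum_j\chi(\tilde L_j(n))^2-Cp\ell.\tag{A.7}$$

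By Itô's formula,

$$\chi(\tilde L_j(n))=a\int_0^n\tilde L_j\chi'(\tilde L_j)\,d\tilde S_j-\frac{a^2}2\int_0^n\tilde L_j\,\nu(\log\tilde L_j)\,d\tilde T_j .$$

The sum over $j$ of the martingale terms has second moment at most $Ca^2n$. Since $L^2(\chi^2)''(L)$ is bounded, Itô's formula also gives $E_0\sum_j\chi(\tilde L_j(n))^2\le Ca^2n$. Now $p^2a^2n=p\,n\eta^2\to0$ and $p\ell\to0$, uniformly in $a$. So (A.7) becomes

$$\log\mathcal L_a\ge-\frac{\eta^2}2\sum_j\int_0^n\tilde L_j\,\nu(\log\tilde L_j)\,d\tilde T_j-\Delta_a,\qquad\sup_aE_0|\Delta_a|\to0 .$$

Integrate with respect to $\Pi$. In the first term, extend the range of $a$ to $\mathbb R$ and substitute $y=a\tilde T_j^{1/2}$. With $Z_j=\tilde S_j/\tilde T_j^{1/2}$, definition (A.4) yields

$$\int\log\mathcal L_a\,\Pi(da)\ge-\frac{\eta^2}{u_1-u_0}\sum_j\int_0^nR(Z_j)\,d\tilde T_j-o_{P_0}(1).\tag{A.8}$$

*Step 4: Sequential designs, bound for the occupation integral.* Let $V(t,y)=tG(y/\sqrt t)$. By Lemma A.3,

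$$V\ge0,\qquad V(t,0)=0,\qquad|V_y|\le C|y|,\qquad V_t+\tfrac12V_{yy}\le c_*-R(y/\sqrt t).$$

Apply Itô's formula to $V(t_0+\tilde T_j,\tilde S_j)$ with $t_0>0$. This is permitted because $G$ is $C^1$ and piecewise $C^2$. Let $t_0\downarrow0$, using dominated convergence. We obtain

$$\sum_j\int_0^nR(Z_j)\,d\tilde T_j\le c_*\sum_jT_j+\mathcal M,\qquad\mathcal M=\sum_j\int_0^nV_y(\tilde T_j,\tilde S_j)\,d\tilde S_j .$$

Orthogonality and the Cauchy–Schwarz and Burkholder–Davis–Gundy inequalities give

$$E_0\mathcal M^2\le C\sum_jE_0\Big[\tilde T_j(n)\sup_{t\le n}\tilde S_j(t)^2\Big]\le C\sum_jE_0\tilde T_j(n)^2\le Cn^2/\ell .$$

Under (2.3), $\eta^2/(u_1-u_0)=O(1/n)$. So $\mathcal M$ contributes $o_{P_0}(1)$ to (A.8). Now use (A.6), $u_1-u_0=(1-2\delta)\kappa\ell$ and Jensen's inequality to get

$$\int\mathcal L_a\,\Pi(da)\ge\exp\Big(-\frac{\bar r\gamma}{(1-\delta)^2(1-2\delta)}\Big)-o_{P_0}(1).$$

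The left side is nonnegative and $E_0(1-\Psi_n)\ge1-\alpha$. Hence (A.5) is at least $1-\alpha$ times this exponential, minus $o(1)$. Let $\delta\to0$. $\square$

PROOF OF THEOREM 2.2. For (b) and (c), Theorem A.4 with $Q=\mathcal E$ and $\bar r=1$ bounds the power from above, whether or not $\sigma$ is known. Theorems 3.1 and 3.2 with $r=1$ show that the bounds are attained.

For (a), the constant test shows that the power is at least $\alpha$. If $s=0$, take any $h\in\mathcal F(\rho_n)$ and set it to zero at the design points. The result lies in $\mathcal F(\rho_n)$ and cannot be distinguished from $g=0$.

Let $s>0$ and $\sigma=1$. Divide $\mathcal E$ into $B=\lfloor c_1\rho_n^{-1/s}\rfloor^d$ cells with bumps $\psi_j$ as above. At least half of the cells contain at most $2n/B$ design points in their interior. Let $g=c_2\rho_n\sum\pm\psi_j$, summed over these cells with independent uniform signs. Choose $c_2$ so large that $\int g^2d\mu\ge2\rho_n^2$, and then $c_1$ so small that $\|g-\mathrm{pr}\,g\|_{(s)}\le D$. Since $E\int(\mathrm{pr}\,g)^2d\mu=O(\rho_n^2/B)$, we have $g-\mathrm{pr}\,g\in\mathcal F(\rho_n)$ with probability tending to 1. The averaged likelihood ratio has second moment

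$$\prod_j\cosh(c_2^2\rho_n^2T_j)\le\exp(2c_2^4\rho_n^4n^2/B)\le\exp(Cn^2\rho_n^{4+d/s})\to1 .$$

So it tends to 1 in $L^1(P_0)$, and the maximin power tends to $\alpha$. $\square$

PROOF OF THEOREM 2.3 AND COROLLARY 2.4. Let $\bar r>r(\xi)$. There is a closed cube $Q$ with $\xi(Q)<\bar r\mu(Q)$. Otherwise Lebesgue's differentiation theorem would give $\xi\ge\bar r\mu$. Since $Q$ is closed, $\xi_n(Q)\le\xi(Q)+o_{P_0}(1)$. Theorem A.4 applies, and $\bar r\downarrow r(\xi)$ gives the bound.

If $r(\xi)>0$, the bound is attained by Theorems 3.1 and 3.2. If $r(\xi)=0$, it is attained by independent sampling from $\xi$. This proves Theorem 2.3, and part (a) of the corollary follows at once.

For part (b), fix $r\in(0,1]$ and apply Theorem 3.1 or 3.2 to $r\mu+(1-r)\xi$ with $\gamma=r^{-2}$. The sets $\mathcal F(\rho)$ decrease in $\rho$, so the asymptotic maximin power against $\mathcal F(\rho_n)$ is at least $1-e^{-1/r}$. The null distribution of these designs does not depend on $(\boldsymbol\theta,\sigma)$. A diagonal sequence with $r=r_n\to0$ sufficiently slowly therefore has limit $\xi$ and maximin power tending to 1. $\square$
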